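\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\model}{\mathcal{M}}
\newcommand{\block}{\mathcal{B}_{k,b}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The Power of Block Sparsity \\ Above and Below Approximation Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many linear measurements are needed to approximate every vector in $\R^n$, in the $\ell_1$ norm, within a factor $C$ of its best block-sparse approximation with $k$ nonzero entries. For blocks of length $\Omega(\log^2 n)$, the answer changes abruptly at $C=2$:
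\begin{itemize}
\item For every constant $C>2$, it suffices to take $O(k\log\log n)$ measurements. For blocks of polylogarithmic length, the best previous bound at any constant factor was $O(k\log n/\log\log n)$, due to Indyk and Razenshteyn (ICALP 2013), who proved it optimal for RIP-1 matrices. With $O(k)$ measurements we obtain the factor $O(\log^* n)$, improving on $O(\sqrt{\log n})$.
\item For every constant $C<2$, every matrix and decoder need $k(\log n)^{1/2-o(1)}$ measurements, provided that $\log k=(\log n)^{o(1)}$.
\end{itemize}
For such $k$, the optimal approximation factor is therefore $2\pm o(1)$ for every number of measurements between $\omega(k\log\log n)$ and $k(\log n)^{1/2-\Omega(1)}$.
\end{abstract}

\section{Introduction}

Sparse recovery is the problem of approximating a vector $x\in\R^n$ from a short linear sketch $Ax$. It underlies compressed sensing and many streaming algorithms. A single matrix with $O(k\log(n/k))$ rows suffices to approximate every $x$ in the $\ell_1$ norm within a constant factor of its best $k$-sparse approximation~\cite{CRT06,BGIKS08}, and this many rows are necessary~\cite{DIPW10,FPRU10}.

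The logarithmic factor reflects the number of possible supports, so one can hope to remove it when the supports are structured. This is the aim of \emph{model-based compressive sensing}~\cite{BCDH10}. In this work we consider its basic example, \emph{block sparsity}~\cite{EM09}, in which the coordinates are divided into blocks of length $b$ and the support is a union of $k/b$ blocks.

Once $b=\Omega(\log n)$ there are only $2^{O(k)}$ supports, and Baraniuk, Cevher, Duarte, and Hegde~\cite{BCDH10} gave a scheme with $O(k)$ measurements. Measured in $\ell_1$, however, their guarantee has an approximation factor of order $\sqrt{\log n}$~\cite{IP11,IR13}. Indyk and Razenshteyn~\cite{IR13} obtained the factor $3+\eps$ with $O(k(1+\log_b(n/k)))$ measurements, using matrices with a model-based restricted isometry property in $\ell_1$ (RIP-1); see~\cite{BBC14} for efficient decoding with related matrices. They also proved that RIP-1 matrices cannot have fewer rows. For blocks of polylogarithmic length, this approach thus saves only a factor of $\log\log n$ over ignoring the blocks. Their lower bound does not apply to other matrices, which leaves the following question.
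\begin{quotation}
\noindent\emph{Can block sparsity remove essentially all of the logarithmic overhead in $\ell_1$ recovery with a constant approximation factor, and if so, for which constants?}
\end{quotation}

We answer this question in two parts:
\begin{enumerate}
\item For \emph{every factor above two}, the overhead can be reduced to $O(\log\log n)$. For larger constant factors it can be reduced to any fixed iterated logarithm of $n$. In particular, the RIP-1 lower bound does not hold for the recovery problem itself.
\item For \emph{every factor below two}, an overhead of nearly $\sqrt{\log n}$ is unavoidable when $k$ is not too large, whatever the block length, the matrix, and the decoder.
\end{enumerate}

\subsection{Background: Model-Based Sparse Recovery}

We first give the definitions needed to state the results. Further notation is collected in Section~\ref{sec:prelims}.

\mypar{Models} A \emph{model} is a nonempty family $\model$ of $k$-element subsets of $[n]$. The error of the best approximation of $x\in\R^n$ in the model is
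\[
\err(x)=\min_{S\in\model}\|x_{S^c}\|_1 .
\]
Suppose that $b$ divides $k$ and $n$, and partition $[n]$ into blocks of length $b$. The \emph{block-sparse model} $\block$ consists of all unions of $k/b$ blocks.

\mypar{Approximation Factor and Measurement Complexity} A \emph{recovery scheme} consists of a matrix $A\in\R^{m\times n}$ and an arbitrary decoder $\Delta:\R^m\to\R^n$. It has \emph{approximation factor} $C$ if
\[
\|x-\Delta(Ax)\|_1\le C\cdot\err(x)\qquad\text{for all }x\in\R^n .
\]
This is known as the ``for all'' $\ell_1/\ell_1$ guarantee. The \emph{measurement complexity} $\mc_C(\model)$ is the least $m$ for which such a scheme exists. Throughout, we write
\[
\lambda=\log_2(4n/k)
\]
for the overhead of unstructured recovery.

\subsection{Our Results}

\subsubsection{Factors Above Two}

Our first result achieves any factor above two with a doubly logarithmic overhead.

\begin{theorem}\label{thm:upper}
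For every $\eps\in(0,1]$,
\[
\mc_{2+\eps}(\block)=O\left(\frac{k}{\eps^5}\left(\log\lambda+\frac{\lambda}{\sqrt b}\right)\right).
\]
\end{theorem}

For constant $\eps$ and $b=1$ this is the classical bound $O(k\lambda)$, and for $b\ge\lambda^2$ it is $O(k\log\lambda)$. When $b=\lambda^{O(1)}$ and $k\ge 2b$, a RIP-1 matrix for $\block$ needs $\Omega(k\lambda/\log\lambda)$ rows~\cite{IR13}.

Allowing a larger constant reduces the overhead further. Let $\log^{(j)}$ denote the $j$-fold iterate of $z\mapsto\max\{1,\log_2 z\}$.

\begin{theorem}\label{thm:logstar}
There is an absolute constant $C_0$ such that, whenever $b\ge\lambda^2$ and $j\ge1$ is an integer,
\[
\mc_{C_0j}(\block)=O\big(k\log^{(j)}\lambda\big).
\]
In particular, $O(k)$ measurements suffice for the approximation factor $O(\log^*\lambda)$.
\end{theorem}

\begin{remark}
As in~\cite{IR13}, these are bounds on the number of measurements, and the decoders are not efficient. Their output need not be block-sparse. Replacing it by its best block-sparse approximation changes a factor $C$ to at most $2C+1$.
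\end{remark}

\subsubsection{Factors Below Two}

The constant two in Theorem~\ref{thm:upper} cannot be lowered.

\begin{theorem}\label{thm:lower}
For every $\eps\in(0,1]$ and every block length $b$,
\[
\mc_{2-\eps}(\block)=\Omega\left(\eps^2\min\left\{n,\ \frac{k\sqrt{\log n}}{\log(2k\log 2n)}\right\}\right).
\]
\end{theorem}

Counting dimensions and supports gives a lower bound of order only $k+(k/b)\lambda$, which is $O(k)$ for long blocks. Theorem~\ref{thm:lower} holds even for $b=k$, when there are just $n/k$ supports. Together with Theorem~\ref{thm:upper}, it determines the optimal factor over a wide range of sketch lengths.

\begin{corollary}[Threshold at Two]\label{cor:threshold}
Fix $c>0$ and let $n\to\infty$, with $\lambda^2\le b\le k$ and $\log k=(\log n)^{o(1)}$. If $m=\omega(k\log\log n)$ and $m\le k(\log n)^{1/2-c}$, then the infimum of the approximation factors achievable for $\block$ with $m$ measurements tends to $2$.
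\end{corollary}

Indeed, for each fixed $\eps$, such an $m$ is eventually larger than the bound in Theorem~\ref{thm:upper} and smaller than the bound in Theorem~\ref{thm:lower}.

\begin{remark}
Three questions remain open. We do not decide whether $O(k)$ measurements allow a constant factor, rather than $O(\log^*\lambda)$. Below the threshold, there is a gap between Theorem~\ref{thm:lower} and the upper bound $O(k\lambda)$ that holds for every constant factor above one~\cite{IR08}. Finally, Theorem~\ref{thm:lower} gives nothing beyond $\Omega(k)$ once $\log k\ge\sqrt{\log n}$.
\end{remark}

\subsection{Techniques}

\mypar{Upper bounds} We first design a linear decoder that is told a set $T$ containing the best support. This is a ``for all'' version of the set query problem of Price~\cite{Pri11}. We hash every coordinate into a few buckets, and estimate each coordinate of $T$ from the buckets in which it is isolated. The RIP-1 construction takes enough buckets for every subset of $T$ to expand. We take far fewer, and let a $1/\lambda$ fraction of $T$ fail. The failed coordinates are then few enough to be recovered by an ordinary expander, which adds almost no error. Each unit of mass outside $T$ is paid for twice, once because it is missed and once because it corrupts the estimates. Repeating the hashing step with rapidly shrinking failure rates gives Theorem~\ref{thm:logstar}. Hashing a shrinking residual in rounds is a familiar device in randomized sparse recovery; see, e.g.,~\cite{GLPS12}.

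To remove the knowledge of $T$, the standard decoder picks the support that best explains the measurements, and its analysis gives the factor three. We keep the factor two by a minimax argument. Given a distribution on signals with the same sketch, we sample a constant number of them, let $T$ be the union of their best supports, and compare the sample median with the true median. Bousquet, Kane, and Moran~\cite{BKM19} used minimax duality for an analogous improvement from three to two in density estimation.

\mypar{Lower bound} A factor below two implies a null space property with constant below one, in the sense of~\cite{CDD09,BDPPG14}. By duality, the row space of $A$ contains, for each support $S$ and each sign pattern on $S$, a certificate that equals the pattern on $S$ and is uniformly smaller elsewhere. The certificate may depend nonlinearly on the signs. We extract its linear part, and use Pisier's $K$-convexity estimate~\cite{Pis89} to show that it defines a map from $[n]\setminus S$ to Euclidean space whose image has small Gaussian width.

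We then concatenate the maps of about $m/k$ random supports. A leave-one-out argument on leverage scores, similar to one in~\cite{CLMMPS15}, shows that the concatenation sends a constant fraction of $[n]$ to pairwise distant points. Its image has width $O((m/k)\log m)$ by the triangle inequality, and width $\Omega(\sqrt{\log n})$ by Sudakov's inequality.

\section{Preliminaries}\label{sec:prelims}

This section fixes notation and states the results that we use from the literature.

\subsection{Norms and supports}

Logarithms are in base two, and implied constants are absolute. For $S\subseteq[n]$, we write $x_S$ for the vector that agrees with $x$ on $S$ and vanishes elsewhere, and $\R^S$ for the space of vectors supported on $S$. The standard basis vectors are $e_1,\dots,e_n$. The operator norm $\|M\|_{1\to1}$ is the largest $\ell_1$ norm of a column of $M$. Note that $\lambda\ge2$, and that
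\begin{equation}\label{eq:count}
|\block|=\binom{n/b}{k/b}\le(en/k)^{k/b}\le 2^{k\lambda/b}.
\end{equation}

\subsection{Expanders}

In a bipartite graph, $\Gamma(U)$ denotes the set of neighbors of $U$.

\begin{lemma}[see~\cite{BGIKS08}]\label{lm:expander-exists}
For every integer $1\le s\le n/2$ and every $\delta\in(0,1/2)$, there is a bipartite graph with left vertex set $[n]$, some common left degree $D$, and $O(\delta^{-2}s\log(n/s))$ right vertices, such that $|\Gamma(U)|\ge(1-\delta)D|U|$ for all $U\subseteq[n]$ with $|U|\le s$.
\end{lemma}

\subsection{Gaussian inequalities}

In the following, $g$ denotes a standard Gaussian vector of the appropriate dimension.

\begin{lemma}[Sudakov; see~{\cite[Theorem 3.18]{LT91}}]\label{lm:sudakov}
If $p_1,\dots,p_N$ have pairwise Euclidean distances at least $1$, then $\E\max_i\langle g,p_i\rangle=\Omega(\sqrt{\log N})$.
\end{lemma}

\begin{lemma}[{Pisier~\cite[Theorem 2.5]{Pis89}}]\label{lm:pisier}
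Let $E$ be a normed space of dimension at most $d$, where $d\ge1$, and let $G:\R^k\to E$ be bounded and measurable. Put $z_i=\E[g_iG(g)]$. Then
\[
\E\Big\|\sum_{i=1}^k g_iz_i\Big\|_E\le O(\log 2d)\cdot\big(\E\|G(g)\|_E^2\big)^{1/2}.
\]
\end{lemma}

\section{Factors Above Two: Upper Bounds}

In this section we prove Theorems~\ref{thm:upper} and~\ref{thm:logstar}. We begin by reducing to the case of a known support. We then construct a hashing matrix that recovers most of a known support, and combine several such matrices with an expander to recover all of it.

\subsection{Reduction to a Known Support}

\begin{definition}
A matrix $A\in\R^{m\times n}$ is \emph{$\Lambda$-accurate on} $T\subseteq[n]$ if there is a linear map $P:\R^m\to\R^n$ such that $PAx=x$ for all $x\in\R^T$, and $\|I-PA\|_{1\to1}\le\Lambda$.
\end{definition}

In this case, every $x\in\R^n$ satisfies
\begin{equation}\label{eq:known}
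\|x-PAx\|_1=\|(I-PA)x_{T^c}\|_1\le\Lambda\|x_{T^c}\|_1 .
\end{equation}
The reduction uses the following fact about medians, proved in Appendix~\ref{ap:median}.

\begin{lemma}\label{lm:median}
Let $Y,Y_1,\dots,Y_r$ be i.i.d.\ real random variables taking finitely many values. Then
\[
\E\min_{z\in\R}\frac1r\sum_{l=1}^r|Y_l-z|\ \ge\ \Big(1-\frac{6}{\sqrt r}\Big)\min_{z\in\R}\E|Y-z| .
\]
\end{lemma}

\begin{lemma}\label{lm:minimax}
Let $r>36$ be an integer, and suppose that $A$ is $\Lambda$-accurate on $S_1\cup\dots\cup S_r$ for all $S_1,\dots,S_r\in\model$. Then $A$ has a decoder with approximation factor $C=\Lambda/(1-6/\sqrt r)$.
\end{lemma}

\begin{proof}
Fix $y$ in the range of $A$. We need a point $\Delta(y)$ common to all the balls $\{z:\|x-z\|_1\le C\,\err(x)\}$ with $Ax=y$. These balls are compact, so it suffices to treat finitely many centers $x^1,\dots,x^q$. Let $Z$ be a closed cube containing the centers. For $z\in Z$ and a distribution $\pi$ on the centers, the quantity
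\[
\E_{X\sim\pi}\big[\|X-z\|_1-C\,\err(X)\big]
\]
is continuous, convex in $z$, and linear in $\pi$. By the minimax theorem, it is enough to find, for each $\pi$, a point $z\in Z$ at which it is at most zero.

Take $z$ to be a coordinatewise median of $\pi$. This point lies in $Z$ and minimizes $\E|X_i-z_i|$ for each $i$. Draw $X^1,\dots,X^r$ independently from $\pi$, choose for each a member of $\model$ attaining $\err(X^l)$, and let $T$ be the union of these sets. Let $P$ be the linear map for $T$. Since $AX^l=y$ for every $l$, inequality~\eqref{eq:known} gives $\|X^l-Py\|_1\le\Lambda\,\err(X^l)$. Applying Lemma~\ref{lm:median} to each coordinate and summing, we get
\[
\Big(1-\frac6{\sqrt r}\Big)\E\|X-z\|_1
\le\E\min_{z'\in\R^n}\frac1r\sum_{l=1}^r\|X^l-z'\|_1
\le\Lambda\,\E[\err(X)],
\]
as required.
\end{proof}

\subsection{Recovering Most of the Support}

In the next lemma, $T$ is the known support and $B$ is the part of it that has not yet been estimated. The lemma estimates all of $B$ except for a small set $B'$. Its third conclusion will prevent earlier estimation errors, which lie on $T\setminus B$, from being amplified.

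\begin{lemma}\label{lm:hash}
Let $\delta\in(0,1/4]$ and $u,H\ge1$. Let $\mathcal F$ be a family of at most $2^H$ pairs $(B,T)$ with $B\subseteq T\subseteq[n]$, $|B|\le s$, and $|T|\le t$. There is a matrix $A$ with $O(su/\delta^2)$ rows that has the following property. For every $(B,T)\in\mathcal F$, there are a set $B'\subseteq B$ with
\[
|B'|\le\frac5\delta\Big(t2^{-u}+\frac Hu\Big)
\]
and a linear map $P$ with range in $\R^{B\setminus B'}$, such that
\begin{enumerate}
\item $PAx=x_{B\setminus B'}$ for all $x\in\R^B$;
\item $\|PA\|_{1\to1}\le1+4\delta$;
\item $\|PAe_j\|_1\le\delta$ for all $j\in T\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<1$, every $B$ is empty and no rows are needed. Otherwise, take $D=\lceil4u/\delta\rceil$ tables with $w=\lceil4es/\delta\rceil$ buckets each. Every coordinate chooses one uniformly random bucket in each table, and all choices are independent. The matrix $A$ has one row per bucket, which sums the coordinates in that bucket.

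Say that $i$ is \emph{crowded by} a set $U\not\ni i$ if more than $\delta D/2$ of its buckets contain an element of $U$. Let $q=\lfloor\delta D/2\rfloor+1$, so that $q>\delta D/2\ge2u$. If $|U|\le s$, then, conditionally on the buckets of all coordinates other than $i$, this event has probability at most
\[
\binom Dq\Big(\frac sw\Big)^q\le\Big(\frac{eDs}{qw}\Big)^q\le2^{-q}\le4^{-u}.
\]

Fix $(B,T)\in\mathcal F$. Let $E_1$ be the set of $i\in B$ crowded by $\{j\in B:j<i\}$, let $E_2$ be the set of $i\in B$ crowded by $\{j\in B:j>i\}$, and let $E_3$ be the set of $i\in T\setminus B$ crowded by $B$. For each $a\in\{1,2,3\}$, any $\nu$ given elements all belong to $E_a$ with probability at most $4^{-u\nu}$. To see this, reveal the buckets in increasing order of the coordinates for $a=1$, in decreasing order for $a=2$, and with $B$ first for $a=3$. Put $\tau=3(t2^{-u}+H/u)$ and $\nu=\lceil\tau\rceil$. Then
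\[
\Pr[|E_a|\ge\tau]\le\binom{|T|}{\nu}4^{-u\nu}\le\Big(\frac{et4^{-u}}{\nu}\Big)^\nu\le2^{-u\nu}\le2^{-3H}\le2^{-H-2}.
\]
By a union bound, we can fix the buckets so that $|E_1|,|E_2|,|E_3|<\tau$ for every pair in $\mathcal F$.

Call a bucket \emph{private} to $i\in B$ if $i$ is the only element of $B$ in it. Each $i\in B\setminus(E_1\cup E_2)$ has at least $(1-\delta)D$ private buckets. Now discard every bucket containing an element of $E_3$. At most $\tau D$ buckets are discarded, and each is private to at most one element, so at most $\tau/\delta$ elements lose more than $\delta D$ private buckets. Let $B'$ consist of these elements together with $E_1\cup E_2$. Then $|B'|\le2\tau+\tau/\delta\le3\tau/(2\delta)$, which is within the claimed bound.

For $i\in B\setminus B'$, let $(Py)_i$ be the average of $y$ over the remaining private buckets of $i$, of which there are at least $(1-2\delta)D$. Set the other coordinates of $Py$ to zero. The first conclusion holds because these buckets are private. Each bucket is read at most once, with weight at most $1/((1-2\delta)D)$, and each column of $A$ has $D$ ones. Hence $\|PA\|_{1\to1}\le1/(1-2\delta)\le1+4\delta$. Finally, let $j\in T\setminus B$. If $j\in E_3$, none of its buckets is read. Otherwise at most $\delta D/2$ of them are read, so $\|PAe_j\|_1\le\delta/(2(1-2\delta))\le\delta$.
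\end{proof}

\subsection{Recovering the Whole Support}

A small set of leftover coordinates can be recovered with almost no additional error, at the usual logarithmic cost per coordinate. This follows from standard properties of expanders, and we give a proof in Appendix~\ref{ap:expander}.

\begin{lemma}\label{lm:cleanup}
For every $s>0$ and $\delta\in(0,1/8]$, there is a matrix with $O(\delta^{-2}s\log(2+n/s))$ rows that is $(1+4\delta)$-accurate on every set of size at most $s$.
\end{lemma}

Note that $s\log(2+n/s)$ increases with $s$. We now stack $R$ hashing matrices and one expander.

\begin{lemma}\label{lm:stack}
Let $H\ge1$, and let $\mathcal T$ be a family of at most $2^H$ subsets of $[n]$, each of size at most $t$. Let $u_1,\dots,u_R\ge1$, let $\delta_1,\dots,\delta_R\in(0,1/4]$, and let $\delta\in(0,1/8]$. Define
\[
s_1=t,\qquad s_{i+1}=\frac5{\delta_i}\Big(t2^{-u_i}+\frac H{u_i}\Big).
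\]
Then there is a matrix with
\[
O\left(\sum_{i=1}^R\frac{s_iu_i}{\delta_i^2}+\frac{s_{R+1}}{\delta^2}\log\Big(2+\frac n{s_{R+1}}\Big)\right)
\]
rows that is $\Lambda$-accurate on every $T\in\mathcal T$, where
\[
\Lambda=(1+4\delta)\Big(1+e^{\delta_2+\dots+\delta_R}\sum_{i=1}^R(1+4\delta_i)\Big).
\]
\end{lemma}

\begin{proof}
Set $B_1(T)=T$. For $i=1,\dots,R$, let $A_i$ be the matrix given by Lemma~\ref{lm:hash} for the pairs $(B_i(T),T)$ and the parameters $s_i,u_i,\delta_i$. Let $B_{i+1}(T)$ be the resulting set $B'$, so that $|B_{i+1}(T)|\le s_{i+1}$. Let $A_{R+1}$ be the matrix given by Lemma~\ref{lm:cleanup} for $s_{R+1}$ and $\delta$, and let $A$ consist of the rows of $A_1,\dots,A_{R+1}$.

Fix $T$, write $B_i=B_i(T)$, and let $P_1,\dots,P_{R+1}$ be the corresponding linear maps. Given $x$, define the residuals
\[
z_0=x,\qquad z_i=z_{i-1}-P_iA_iz_{i-1}.
\]
Since $A_iz_{i-1}=A_ix-A_i(x-z_{i-1})$, induction shows that $x-z_i$ is a linear function of $Ax$. Thus $z_{R+1}=(I-PA)x$ for a linear map $P$.

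If $x\in\R^T$, then $z_i=x_{B_{i+1}}$ for $i\le R$, and so $z_{R+1}=0$. It remains to bound $\|z_{R+1}\|_1$ when $x=e_j$ and $j\notin T$. In this case $z_i=e_j+w_i$ for $i\le R$, where $w_0=0$ and $w_i\in\R^{T\setminus B_{i+1}}$. The second and third conclusions of Lemma~\ref{lm:hash} give
\[
\|w_i\|_1\le\|w_{i-1}\|_1+\|P_iA_iw_{i-1}\|_1+\|P_iA_ie_j\|_1\le(1+\delta_i)\|w_{i-1}\|_1+1+4\delta_i .
\]
Therefore $\|w_R\|_1\le e^{\delta_2+\dots+\delta_R}\sum_i(1+4\delta_i)$, and $\|z_{R+1}\|_1\le(1+4\delta)(1+\|w_R\|_1)\le\Lambda$.
\end{proof}

\subsection{Choosing the Parameters}

A single hashing matrix gives the factor $2+\eps$, and the argument applies to any model. By~\eqref{eq:count}, Theorem~\ref{thm:upper} is the case $h=k\lambda/b$ of the following statement.

\begin{theorem}[General version of Theorem~\ref{thm:upper}]
Let $\model$ be a model with $|\model|\le2^h$, where $h\ge1$. For every $\eps\in(0,1]$,
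\[
\mc_{2+\eps}(\model)=O\Big(\eps^{-5}\big(k\log\lambda+\sqrt{hk\lambda}\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $r=\lceil(48/\eps)^2\rceil$. Apply Lemma~\ref{lm:stack} to the family of unions of $r$ members of $\model$, with
\[
t=rk,\quad H=rh,\quad R=1,\quad\delta_1=\delta=\eps/28,\quad u_1=\log\lambda+\sqrt{h\lambda/k}.
\]
Then $\Lambda=(1+4\delta)(2+4\delta)\le2+\eps/2$. By Lemma~\ref{lm:minimax}, there is a decoder with factor at most $(2+\eps/2)/(1-\eps/8)\le2+\eps$.

The hashing matrix has $O(\eps^{-4}ku_1)$ rows. Moreover,
\[
s_2\le s:=\frac{5r}{\delta}\Big(\frac k\lambda+\sqrt{\frac{hk}{\lambda}}\Big).
\]
Since $s\ge k/\lambda$, we have $\log(2+n/s)=O(\lambda)$. So the expander has $O(\eps^{-5}(k+\sqrt{hk\lambda}))$ rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logstar}]
Apply Lemma~\ref{lm:stack} to the family of unions of $r=144$ members of $\block$. By~\eqref{eq:count} and $k\ge b\ge\lambda^2$, we may take $t=144k$ and $H=144k/\lambda\ge1$. Set
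\[
\delta=\frac18,\qquad\delta_i=2^{-i-1},\qquad u_1=\max\{32,\,8\log^{(j)}\lambda\},\qquad u_{i+1}=2^{u_i/4},
\]
and let $R$ be the least index with $u_R\ge2\log\lambda$. From $u_i\ge32$ we get $u_{i+1}\ge8u_i$, and hence $u_i\ge4\cdot8^i$. We also get $u_{i+1}/8\ge2^{u_i/8}$, so $u_j\ge8\log\lambda$ and $R\le j$. Thus $\Lambda=O(j)$, and Lemma~\ref{lm:minimax} gives the approximation factor $2\Lambda=O(j)$.

The first hashing matrix has $O(ku_1)=O(k\log^{(j)}\lambda)$ rows. For $1\le i<R$, we have $\delta_i^{-1}\delta_{i+1}^{-2}=32\cdot8^i\le8u_i$, and so
\[
\frac{s_{i+1}u_{i+1}}{\delta_{i+1}^2}\le40\big(tu_i2^{-3u_i/4}+Hu_{i+1}\big).
\]
If $R\ge2$, then $u_R<\sqrt\lambda$ by the minimality of $R$. These terms therefore sum to $O(t+H\sqrt\lambda)=O(k)$. Finally, $2^{R+1}\le u_R\le2^{u_R/2}$ gives
\[
s_{R+1}\le5\big(t2^{-u_R/2}+H\big)\le1440k/\lambda,
\]
so the expander also has $O(k)$ rows.
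\end{proof}

\section{Factors Below Two: A Lower Bound}

In this section we prove Theorem~\ref{thm:lower}. We first obtain dual certificates from the recovery guarantee and extract their linear parts. We then show that the linear parts belonging to a few supports separate many coordinates, and compare two bounds on a Gaussian width.

Throughout, $\model$ is a model that contains a collection $\mathcal S$ of $J$ pairwise disjoint sets, and $(A,\Delta)$ is a scheme for $\model$ with factor $2-\eps$. Let $V\subseteq\R^n$ be the row space of $A$, and let $d=\dim V$, which is at most the number of rows. We regard the elements of $V$ as functions on $[n]$.

\subsection{Duality and Linearization}

The first lemma is the standard passage from a recovery guarantee to a null space property, and from there to dual certificates; compare~\cite{CT05,CDD09}.

\begin{lemma}\label{lm:dual}
For every $S\in\model$ and $\sigma\in\{\pm1\}^S$, there is $v_{S,\sigma}\in V$ that equals $\sigma$ on $S$ and satisfies $|v_{S,\sigma}(p)|\le1-\eps$ for all $p\notin S$.
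\end{lemma}

\begin{proof}
Let $z\in\ker A$. The vectors $z_S$ and $-z_{S^c}$ have the same sketch. Since $\err(z_S)=0$, the decoder must return $z_S$ on this sketch. The guarantee for $-z_{S^c}$ then gives $\|z\|_1\le(2-\eps)\|z_{S^c}\|_1$, that is,
\[
\|z_S\|_1\le(1-\eps)\|z_{S^c}\|_1 .
\]
Hence $z_{S^c}\mapsto-\langle\sigma,z_S\rangle$ is a well-defined linear functional on $\{z_{S^c}:z\in\ker A\}$, of norm at most $1-\eps$ with respect to $\ell_1$. By the Hahn--Banach theorem, it is represented by some $w\in\R^{S^c}$ with $\|w\|_\infty\le1-\eps$. The vector $v_{S,\sigma}=\sigma+w$ is orthogonal to $\ker A$, and so it lies in $V$.
\end{proof}

For $S\in\mathcal S$ and $i\in S$, define
\[
f_i=\E_\sigma[\sigma_iv_{S,\sigma}]\in V,
\]
where $\sigma$ is uniform on $\{\pm1\}^S$. The sets in $\mathcal S$ are disjoint, so $i$ determines $S$.

\begin{lemma}\label{lm:linear}
For every $S\in\mathcal S$:
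\begin{enumerate}
\item for $i,p\in S$, the value $f_i(p)$ is $1$ if $i=p$ and $0$ otherwise, and in particular $d\ge k$;
\item for $p\notin S$, we have $\sum_{i\in S}f_i(p)^2\le(1-\eps)^2$;
\item $\E\max_{p\notin S}\big|\sum_{i\in S}g_if_i(p)\big|=O(\log2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in S$ we have $f_i(p)=\E[\sigma_i\sigma_p]$, which gives the first claim. The second is Bessel's inequality for the function $\sigma\mapsto v_{S,\sigma}(p)$. For the third, let $E$ be the space of restrictions to $S^c$ of elements of $V$, with the $\ell_\infty$ norm. Let $G(g)$ be the restriction of $v_{S,\operatorname{sign}(g)}$, so that $\|G(g)\|_E\le1$. The signs and absolute values of the $g_i$ are independent, so $\E[g_iG(g)]$ is the restriction of $\sqrt{2/\pi}\,f_i$. Now apply Lemma~\ref{lm:pisier}.
\end{proof}

\subsection{Separating the Coordinates}

The function $f_p$ distinguishes $p$ from every other coordinate by a margin of $\eps$. Because all these functions lie in a space of dimension $d$, a typical $f_p$ is close to a combination, with small coefficients, of the functions belonging to a few random supports. Those supports must then distinguish $p$ from the other coordinates as well.

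\begin{lemma}\label{lm:separate}
Let $L$ be an integer with $32d/(\eps^2k)\le L<J$. There are a union $U$ of $L$ sets from $\mathcal S$, and a set $X\subseteq[n]\setminus U$ with $|X|\ge(J-L)k/2$, such that the vectors
\[
\varphi(p)=(f_i(p))_{i\in U},\qquad p\in X,
\]
have pairwise Euclidean distances at least $2$.
\end{lemma}

\begin{proof}
For a union $W$ of sets from $\mathcal S$, define $F_W:\R^W\to V$ by $F_Wc=\sum_{i\in W}c_if_i$. Let $\Pi_W$ be the orthogonal projection of $\R^W$ onto $(\ker F_W)^\perp$. Then
\begin{equation}\label{eq:leverage}
F_W\Pi_W=F_W,\qquad\sum_{p\in W}\|\Pi_We_p\|_2^2=\operatorname{rank}F_W\le d .
\end{equation}

Choose distinct $S_0,S_1,\dots,S_L\in\mathcal S$ uniformly at random, and choose $p$ uniformly from $S_0$. Put $U=S_1\cup\dots\cup S_L$ and $W=S_0\cup U$. Conditionally on $W$, the coordinate $p$ is uniform on $W$. So~\eqref{eq:leverage} gives
\[
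\E\|\Pi_We_p\|_2^2\le\frac d{(L+1)k}\le\frac{\eps^2}{32}.
\]
By Markov's inequality, $\|\Pi_We_p\|_2\le\eps/4$ with probability at least $1/2$. Conditionally on $U$, the coordinate $p$ is uniform on the $(J-L)k$ elements of the remaining sets, and it determines $S_0$ and $W$. We can therefore fix $U$ so that at least $(J-L)k/2$ of these coordinates satisfy $\|\Pi_We_p\|_2\le\eps/4$. Let $X$ be the set of such coordinates.

Take $p\in X$, let $S_0$ be the set containing it, and let $c=\Pi_We_p$. By~\eqref{eq:leverage},
\[
f_p=\sum_{i\in S_0}c_if_i+\sum_{i\in U}c_if_i .
\]
The first two claims of Lemma~\ref{lm:linear} show that $\sum_{i\in S_0}f_i(q)^2\le1$ for every $q\in[n]$. By Cauchy--Schwarz, the first sum is then at most $\|c\|_2\le\eps/4$ in absolute value at every coordinate. The same two claims show that $f_p(p)-f_p(q)\ge\eps$ for every $q\ne p$. It follows that
\[
\frac\eps2\le\sum_{i\in U}c_i\big(f_i(p)-f_i(q)\big)\le\frac\eps4\,\|\varphi(p)-\varphi(q)\|_2,
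\]
which proves the lemma.
\end{proof}

\subsection{Lower Bound from Gaussian Width}

The model $\block$ contains $\lfloor n/k\rfloor$ pairwise disjoint sets, and they cover at least $n/2$ coordinates. Theorem~\ref{thm:lower} therefore follows from the next statement.

\begin{theorem}[General version of Theorem~\ref{thm:lower}]
Let $\model$ be a model containing $J$ pairwise disjoint sets, and let $N=Jk$. For every $\eps\in(0,1]$,
\[
\mc_{2-\eps}(\model)=\Omega\left(\eps^2\min\left\{N,\ \frac{k\sqrt{\log N}}{\log(2k\log2N)}\right\}\right).
\]
\end{theorem}

\begin{proof}
Since $d\ge k\ge1$, we may assume that $N\ge16$. Let $L=\lceil32d/(\eps^2k)\rceil$, so that $L\le64d/(\eps^2k)$. If $L>J/2$, then $d\ge\eps^2N/128$ and we are done.

Otherwise, Lemma~\ref{lm:separate} gives $U=S_1\cup\dots\cup S_L$ and a set $X$ disjoint from $U$, with $|X|\ge N/4\ge\sqrt N$. By Lemma~\ref{lm:sudakov},
\[
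\E\max_{p\in X}\langle g,\varphi(p)\rangle=\Omega\big(\sqrt{\log N}\big).
\]
On the other hand, by the third claim of Lemma~\ref{lm:linear},
\[
\E\max_{p\in X}\langle g,\varphi(p)\rangle
\le\sum_{l=1}^L\E\max_{p\notin S_l}\Big|\sum_{i\in S_l}g_if_i(p)\Big|
=O(L\log2d).
\]
Hence $d\log2d=\Omega(\eps^2k\sqrt{\log N})$. Either $d\ge k\sqrt{\log N}$, or $\log2d\le\log(2k\log2N)$. In both cases the theorem follows.
\end{proof}

\begin{remark}
The lower bound also holds if the decoder is told a set $S\in\model$ and is only required to have error $(2-\eps)\|x_{S^c}\|_1$. This weaker guarantee is all that the proof of Lemma~\ref{lm:dual} uses.
\end{remark}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand\thesubsection{\Alph{subsection}}
\renewcommand\theHsubsection{appendix.\Alph{subsection}}

\subsection{Sample medians}\label{ap:median}

\begin{proof}[Proof of Lemma~\ref{lm:median}]
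Let $F$ be the distribution function of $Y$. For every $z$,
\[
\E|Y-z|=\int_{-\infty}^zF(a)\,da+\int_z^\infty(1-F(a))\,da .
\]
The minimum is attained at a median and equals $\int\min\{F(a),1-F(a)\}\,da$. The same formula applies to the empirical distribution of $Y_1,\dots,Y_r$. So it suffices to show that, if $\hat p$ is the mean of $r$ independent Bernoulli variables with parameter $p$, then
\[
\E\min\{\hat p,1-\hat p\}\ge(1-6/\sqrt r)\min\{p,1-p\}.
\]
By symmetry, assume $p\le1/2$. We have $\min\{\hat p,1-\hat p\}=\hat p-(2\hat p-1)_+$. If $\hat p>1/2$, then $2\hat p-1\le2(\hat p-p)\le4\hat p(\hat p-p)$. Therefore
\[
\E(2\hat p-1)_+\le4\,\E\big[\hat p\,|\hat p-p|\big]
\le4p\,\E|\hat p-p|+4\,\E(\hat p-p)^2
\le\frac{2p}{\sqrt r}+\frac{4p}r\le\frac{6p}{\sqrt r}.\qedhere
\]
\end{proof}

\subsection{Linear decoding with expanders}\label{ap:expander}

The proof uses the familiar closure and unique-neighbor arguments for expanders; see, e.g.,~\cite{BMRV02,FMSSW07}.

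\begin{proof}[Proof of Lemma~\ref{lm:cleanup}]
If $s<1$, no rows are needed, and if $s>n/4$, we use the identity matrix. Otherwise, round $s$ down to an integer. Take the graph given by Lemma~\ref{lm:expander-exists} for sets of size at most $2s$, and let $A$ be its adjacency matrix, with one row per right vertex.

Fix $B$ with $|B|\le s$. Start with $U=B$. While some $j\notin U$ has more than $2\delta D$ neighbors in $\Gamma(U)$, add $j$ to $U$. After $s$ additions we would have $|U|\le2s$ and
\[
|\Gamma(U)|<D|U|-2\delta Ds\le(1-\delta)D|U|,
\]
contradicting expansion. So the process stops with $|U|<2s$, and then every $j\notin U$ has at most $2\delta D$ neighbors in $\Gamma(U)$.

For every nonempty $U'\subseteq U$, expansion implies that at least $(1-2\delta)D|U'|$ right vertices have exactly one neighbor in $U'$. Some $i\in U'$ is thus adjacent to at least $(1-2\delta)D$ such vertices. Starting from $U'=U$, assign these vertices to $i$, remove $i$, and repeat. This gives pairwise disjoint sets $\Gamma'(i)\subseteq\Gamma(\{i\})$, for $i\in U$, each of size at least $(1-2\delta)D$.

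Define a linear map $Q$ into $\R^U$ by letting $(Qy)_i$ be the average of $y$ over $\Gamma'(i)$, and put $\eta=2\delta/(1-2\delta)\le1/3$. A coordinate $j\in U$ has at most $2\delta D$ neighbors outside $\Gamma'(j)$, so $\|QAe_j-e_j\|_1\le\eta$. A coordinate $j\notin U$ satisfies $\|QAe_j\|_1\le\eta$. Hence the restriction $M$ of $QA$ to $\R^U$ is invertible, with $\|M^{-1}\|_{1\to1}\le1/(1-\eta)$.

Let $P=M^{-1}Q$. Then $PAx=x$ for all $x\in\R^U\supseteq\R^B$. For $j\notin U$,
\[
\|(I-PA)e_j\|_1\le1+\frac\eta{1-\eta}=1+\frac{2\delta}{1-4\delta}\le1+4\delta .\qedhere
\]
\end{proof}

\end{document}
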